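\documentclass[a4paper]{article}

\usepackage[english]{babel}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\title{A short proof of the large mass limit theorem\\ for $G_2$ and Calabi-Yau monopoles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem*{Notation}{Notation}
\newtheorem*{Setting}{Main Setting}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\dvol}{\mathrm{dvol}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Mass}{Mass}

\begin{document}
\maketitle

\begin{abstract}
Y.~Li proved that $SU(2)$ monopoles on an asymptotically conical $G_2$-manifold (resp.\ Calabi-Yau 3-fold), with fixed topological data and mass tending to infinity, subconverge to a singular abelian monopole whose source is a calibrated integral cycle. We give a short proof. An $L^1$ bound on the Hessian of the Higgs field keeps its zeros away from almost every surface, so that the limiting flux is quantised by Chern-Weil theory. A Bogomolny identity then forces the source to be calibrated.
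\end{abstract}

\section{Introduction and background}

The Donaldson-Segal programme \cite[Section 6.3]{DS} predicts that monopoles of large mass on a noncompact $G_2$-manifold (resp.\ Calabi-Yau 3-fold) $M$ concentrate along calibrated cycles of codimension three. The convergence theorem behind this picture is due to Li \cite{Li}, and our purpose is to give it a short proof. Throughout, $n=\dim M\in\{6,7\}$.

\subsection{$G_2$/Calabi-Yau monopoles}

We treat the two geometries together by writing
\[
(\Theta,\Xi)=\begin{cases}
(*\phi,\ \phi) & \text{on a $G_2$-manifold $(M,\phi)$},\\
(\mathrm{Re}\,\Omega,\ \omega) & \text{on a Calabi-Yau 3-fold $(M,\omega,\Omega)$}.
\end{cases}
\]
Both forms are parallel, and $\Theta$ is a calibration of degree $n-3$ \cite{HL}. A closed integral current calibrated by $\Theta$ is called a \emph{coassociative cycle} (resp.\ \emph{special Lagrangian cycle}). Every 2-form $a$, subject to $a\wedge\omega^2=0$ in the Calabi-Yau case, satisfies
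\begin{equation}\label{eqn:algebra}
|a|^2\dvol=|a\wedge\Theta|^2\dvol-a\wedge a\wedge\Xi ,
\end{equation}
as one checks on the summands $\Lambda^2_7,\Lambda^2_{14}$ (resp.\ $\Lambda^2_6,\Lambda^2_8$).

Let $A$ be a connection with curvature $F$ on an $SU(2)$-bundle $P$, and let $\Phi$ be a section of the adjoint bundle, on which we use the metric $\ip{a,b}=-\frac12\Tr(ab)$. The pair is a \emph{monopole} if
\begin{equation}\label{eqn:monopole}
F\wedge\Theta=*\nabla\Phi,
\end{equation}
and in addition $F\wedge\omega^2=0$ in the Calabi-Yau case. Monopoles solve the Yang-Mills-Higgs equations \cite[Lem.~2.7]{FNO}
\begin{equation}\label{eqn:YMH}
\nabla^*\nabla\Phi=0,\qquad d_A^*F=[\nabla\Phi,\Phi].
\end{equation}

Where $\Phi\neq0$, put $u=\Phi/|\Phi|$. The $\sqrt{-1}$-eigenspace of $u$ is a line subbundle of the associated rank two bundle. The curvature of its induced connection, divided by $2\pi\sqrt{-1}$, is the \emph{Chern form} $F_{U(1)}$. It is closed and has integer periods, and the Gauss equation for the subbundle gives
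\begin{equation}\label{eqn:Chernform}
\Big|F_{U(1)}-\frac1{2\pi}\ip{u,F}\Big|\le C|\nabla u|^2 .
\end{equation}

\subsection{Asymptotic geometry}

We take $M$ to be irreducible and \emph{asymptotically conical} (AC). Thus the complement of a compact set is identified with the end $(r_0,\infty)\times\Sigma$ of a $G_2$ (resp.\ Calabi-Yau) cone. The two structures differ by $O(r^{\nu_0})$ for some $\nu_0<0$, and each derivative gains a factor $r^{-1}$. We extend $r$ to a smooth function $r\ge1$ on $M$.

Suppose a monopole has $\nabla\Phi\in L^2$ and $F=O(r^{-2})$. By Fadel-Nagy-Oliveira \cite[Main Theorems 1, 2]{FNO}, $|\Phi|$ tends at infinity to a constant $m$, the \emph{mass}, and if $m>0$ then
\begin{equation}\label{eqn:FNO}
\nabla\Phi=O(r^{1-n}),\qquad [\Phi,F]\text{ decays exponentially}.
\end{equation}
For the Calabi-Yau case see \cite[Section 1.2]{Li} and \cite{FO}. As in \cite{Li}, these qualitative facts about a single monopole are our starting point. The class of $F_{U(1)}$ on the end is the \emph{monopole class} $\beta\in H^2(\Sigma,\R)$. We write $\beta_\Sigma$ for its harmonic representative on $\Sigma$, pulled back to the end, and
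\[
k=\ip{\beta\cup[\Theta]|_\Sigma,[\Sigma]}.
\]

\subsection{Large mass limit and calibrated cycles}

\begin{Setting}
Let $(A_i,\Phi_i)$ be monopoles on bundles $P_i\to M$, each with $\nabla\Phi_i\in L^2$ and $F_i=O(r^{-2})$, whose masses $m_i$ tend to $+\infty$. The monopole class $\beta$ and the second Chern class are independent of $i$, the latter in either of the senses of Remark \ref{rmk:c2}. The index $i$ is mostly omitted, and limits are taken as $i\to+\infty$.
\end{Setting}

\begin{rmk}\label{rmk:c2}
The second Chern class can be fixed in two ways, and our proof covers both.
\begin{enumerate}
\item[(a)] The class $c_2(P_i)\in H^4(M,\R)$ is fixed, and $\Xi$ is exact outside a compact set. This is the situation treated in \cite{Li}. Exactness is not listed among the hypotheses there, but the proof of the basic curvature bound \cite[Lem.~2.3]{Li} begins by choosing a primitive of $\Xi$ on the end.
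\item[(b)] The form $\Xi$ is unrestricted, and the bundle is fixed together with its identification at infinity, so that $A_i-A_1=o(r^{-1})$. This fixes the relative second Chern class, and it is how Li restates the setting in \cite[Section 1]{Li2}.
\end{enumerate}
If $\Xi$ is not exact at infinity and only the absolute class is fixed, neither the argument of \cite{Li} nor ours bounds the curvature, and we make no claim.
\end{rmk}

Let $\cH\simeq H^2_c(M,\R)$ be the space of $L^2$-harmonic 2-forms. The following is the main theorem of \cite{Li}, numbered 1.12 there.

\begin{thm}\label{thm:main}
In the Main Setting there are $\sigma=\sigma_i\in\cH$ with $\norm{\sigma}_{L^2}\le Cm^{1/2}$, such that the following holds along a subsequence.
\begin{enumerate}
\item (Strong convergence, see Prop.~\ref{prop:limit}, Lem.~\ref{lem:abelian}) The limits
\begin{gather*}
\tilde F_\infty=\lim\Big(-\frac{\Tr(\Phi F)}{4\pi m}+\sigma\Big)=\lim\Big(-\frac{\Tr(\Phi F)}{4\pi|\Phi|}+\sigma\Big),\\
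\Phi_\infty=\lim\frac{|\Phi|^2-m^2}{2m}
\end{gather*}
exist strongly in $L^1_{loc}$. Put $F_\infty=2\pi\tilde F_\infty$.

\item (Singular abelian monopole, see Lem.~\ref{lem:abelian}) There is an $(n-3)$-current $Q$ such that, as distributions,
\[
dF_\infty=2\pi Q,\qquad F_\infty\wedge\Theta=*d\Phi_\infty .
\]
In the Calabi-Yau case also $F_\infty\wedge\omega^2=0$.

\item (Calibrated cycle, see Prop.~\ref{prop:calibrated}) $Q$ is a compactly supported coassociative (resp.\ special Lagrangian) cycle. Off a closed set of Hausdorff dimension at most $n-5$, it is a smooth submanifold with integer multiplicity. Its class in $H_{n-3}(M,\R)$ is Poincar\'e dual to the image of $\beta$ under the connecting map $H^2(\Sigma)\to H^3_c(M)$, and
\[
\Mass(Q)=Q(\Theta)=k.
\]

\item (Smoothness and decay, see Cor.~\ref{cor:smooth}) $F_\infty$ and $\Phi_\infty$ are smooth on $M\setminus\supp Q$. At infinity $\Phi_\infty=O(r^{2-n})$, and $\tilde F_\infty=\beta_\Sigma+O(r^{-2-\epsilon})$ for some $\epsilon>0$.

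\item (Integrality, see Prop.~\ref{prop:limit}, Cor.~\ref{cor:smooth}) The forms $\sigma$ represent integral classes in $H^2_c(M,\R)$, and $\tilde F_\infty$ represents an integral class in $H^2(M\setminus\supp Q,\R)$. Hence $F_\infty$ is the curvature of a connection on a $U(1)$-bundle over $M\setminus\supp Q$.
\end{enumerate}
\end{thm}

The limit of the energy density \cite[Thm.~1.16]{Li} follows in a few lines. Let $\mathcal U$ be a bounded tubular neighbourhood of the smooth locus $Q_{sm}$ of $\supp Q$. On $\mathcal U$, the superscript $n$ marks form components along the normal fibres, and $t$ marks those orthogonal to them. The Hodge star of the fibres is $*_3$.

\begin{thm}\label{thm:energy}
Along the same subsequence:
\begin{enumerate}
\item (Weak limit) The measures $\frac1{2\pi m}|\nabla\Phi|^2\dvol$ and $\frac1{2\pi m}|F|^2\dvol$ both converge weakly to the mass measure $\norm{Q}=Q\wedge\Theta$.
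\item (Approximate monopoles on the fibres)
\[
\frac1m\int_{\mathcal U}|F^{tt}|^2+|F^{tn}|^2+|\nabla^t\Phi|^2+|F^{nn}-*_3\nabla^n\Phi|^2\longrightarrow0 .
\]
\end{enumerate}
\end{thm}

The difficult point is that $Q$ is an \emph{integral} current. One would like the flux of $\tilde F_\infty$ through a surface to be a limit of Chern numbers, and for this $\Phi$ must not vanish on the surface. The energy bound gives $|\Phi|^2/m^2\to1$ locally in $W^{1,2}$, which just fails to control the supremum in dimension two. The Bochner formula gives convergence in $W^{2,1}$, and this does control it.

\begin{rmk}
Two routes to integrality were known. Li \cite{Li} uses the monotonicity formula and $\epsilon$-regularity to study a curvature concentration locus. He then mollifies the Chern form, deforms it onto a Whitney type complex, and finds the multiplicity and the tangent planes by blow up. Parise-Pigati-Stern \cite{PPS} treat fields which need not solve any equation, by slicing down to dimension three and modifying the Higgs field in Uhlenbeck gauges. Fadel-Oliveira \cite{FO} build on both papers and identify the two limits.

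None of these constructions is needed here. Besides (\ref{eqn:FNO}) and the linear theory recalled in the Appendix, we quote only general theorems: the Green function bound, the rectifiable slices theorem, and the regularity theory of area minimizing currents. We do not reprove the finer estimates on the concentration locus \cite[Thm.~1.15]{Li} or the extraction of bubbles \cite[Thm.~5.5]{Li}.
\end{rmk}

\begin{rmk}
Several ingredients have precedents. Li proves an integral Hessian estimate \cite[Prop.~2.11]{Li}, but does not use it for his main theorems; our main observation is that an estimate of this type settles integrality. Fluxes through families of surfaces appear in \cite[Section 3.5]{Li}, and restriction to generic low dimensional sets is classical for Sobolev maps \cite{White88}. Reduction to three dimensional slices, and calibration as the equality case of an energy inequality, are in \cite{PPS}. Subtracting an abelian solution from the curvature, as in Prop.~\ref{prop:curvature}, is done in a finer form near a smooth $Q$ in \cite{Li2}. Lemma \ref{lem:Hodge} is a variant of the estimate in the Appendix of \cite{Li}, and Section \ref{sect:energy} follows \cite[Prop.~5.1]{Li} in completing the square on the normal fibres.
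\end{rmk}

\section{Estimates on monopoles}

\begin{Notation}
We may assume $m\ge1$. Constants $C$ are independent of $i$, but may depend on a compact set $K\subset M$. The symbols $O(\cdot)$ and $o(\cdot)$ refer to infinity in $M$, and need not be uniform in $i$. We write $\Delta=\nabla^*\nabla$ and $D=d+d^*$. A 3-form $Z$ is regarded as the current $\alpha\mapsto\int Z\wedge\alpha$. The cutoff $\chi_R$ equals one on $\{r\le R\}$, vanishes on $\{r\ge2R\}$, and has $|d\chi_R|\le C/R$. We fix the conjugate exponents $p=9>n$ and $q=9/8$. Finally,
\[
v=\frac\Phi m,\qquad w=1-|v|^2,\qquad h=\frac{|\Phi|^2-m^2}{2m}=-\frac{mw}2,\qquad f=\frac{\ip{v,F}}{2\pi}=-\frac{\Tr(\Phi F)}{4\pi m}.
\]
The form $f_1$ of the first monopole serves as a fixed reference.
\end{Notation}

A $j$-form pulled back from $\Sigma$ is $O(r^{-j})$. Every bounded closed $j$-form $\alpha$ on $M$ with $j\ge1$ splits as
\begin{equation}\label{eqn:split}
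\alpha=\alpha'+d\eta,\qquad \eta=O(r),\qquad \alpha'\text{ pulled back from $\Sigma$ near infinity}.
\end{equation}
Indeed, obtain $\eta$ by integrating $\iota_{\partial_r}\alpha$ outwards along the rays of the end, and cut it off. If $\alpha$ is exact near infinity, then adding a pulled back form to $\eta$ makes $\alpha'$ compactly supported.

\subsection{Parallel curvature component}

The Bianchi identity gives $df=\frac1{2\pi}\ip{\nabla v\wedge F}$, and $\ip{v,d_A^*F}=0$ by (\ref{eqn:YMH}). Therefore
\begin{equation}\label{eqn:Df}
|df|\le\frac1{2\pi}|\nabla v||F|,\qquad |d^*f|\le C|\nabla v||F| .
\end{equation}
From (\ref{eqn:monopole}) and (\ref{eqn:YMH}) we also have
\begin{equation}\label{eqn:identities}
df\wedge\Theta=\frac{|\nabla\Phi|^2}{2\pi m}\dvol,\qquad 2\pi f\wedge\Theta=*dh,\qquad \Delta h=-\frac{|\nabla\Phi|^2}m .
\end{equation}

\begin{lem}\label{lem:asymptotics}
Each monopole of the sequence satisfies the following.
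\begin{enumerate}
\item $f=\beta_\Sigma+O(r^{-2-\epsilon})$ for some $\epsilon>0$, and $f-f_1=O(r^{\lambda})$ for every $\lambda>2-n$.
\item $\int_Mdf\wedge\alpha=\ip{\beta\cup[\alpha]|_\Sigma,[\Sigma]}$ for every bounded closed $(n-3)$-form $\alpha$. In particular
\begin{equation}\label{eqn:energy}
\norm{\nabla\Phi}_{L^2}^2=2\pi km .
\end{equation}
\end{enumerate}
\end{lem}

\begin{proof}
By (\ref{eqn:FNO}) we have $\nabla u=O(r^{1-n})$, $w=O(r^{2-n})$ and $Df=O(r^{-n-1})$. So (\ref{eqn:Chernform}) gives $f-F_{U(1)}=O(r^{-n})$.

\textbf{Item 1}. By Lemma \ref{lem:decay}, $f$ is asymptotic to a harmonic form on $\Sigma$. That form has the periods of $F_{U(1)}$, so it is $\beta_\Sigma$. Now apply the same Lemma to $f-f_1$.

\textbf{Item 2}. By Stokes, $\int_{r\le R}df\wedge\alpha=\int_{r=R}F_{U(1)}\wedge\alpha+O(R^{-1})$. Taking $\alpha=\Theta$ gives (\ref{eqn:energy}).
\end{proof}

\subsection{Higgs field estimate}

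As $M$ is Ricci-flat with Euclidean volume growth, its Green function satisfies $0<G(x,y)\le Cd(x,y)^{2-n}$ \cite{LiYau}. Since $h\to0$ at infinity, (\ref{eqn:identities}) and the maximum principle give
\begin{equation}\label{eqn:Green}
h(x)=-\frac1m\int_MG(x,y)|\nabla\Phi|^2(y)\,\dvol(y).
\end{equation}

\begin{lem}\label{lem:Higgs}
We have $0\le w\le1$, $\norm{w}_{L^q(K)}\le Cm^{-1}$ and $\norm{w}_{L^2(K)}\le Cm^{-9/16}$.
\end{lem}

\begin{proof}
By (\ref{eqn:Green}), $h\le0$, so $0\le w\le 1$. The functions $G(\cdot,y)$ are bounded in $L^q(K)$ uniformly in $y$, because $q<\frac n{n-2}$. Minkowski's inequality and (\ref{eqn:energy}) then give $\norm{h}_{L^q(K)}\le C$. For the last bound use $w^2\le w^q$.
\end{proof}

\subsection{Curvature estimate}

In general $F\notin L^2(M)$. We subtract its leading term at infinity and apply the Bogomolny trick to what remains.

\begin{prop}\label{prop:curvature}
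The form $\hat F=F-2\pi f_1v$ satisfies $\|\hat F\|_{L^2(M)}\le\norm{\nabla\Phi}_{L^2}+C$. Consequently
\begin{equation}\label{eqn:curvature}
\norm{F}_{L^2(K)}\le\sqrt{2\pi km}+C,\qquad \norm{r^{4-n}F}_{L^2(M)}\le Cm^{1/2}.
\end{equation}
\end{prop}

\begin{proof}
Near infinity, $F$ differs from $2\pi|v|^{-2}fv$ by an exponentially small term. So $\hat F=2\pi(f-f_1)v+O(r^{-n})$, which is in $L^2$ by Lemma \ref{lem:asymptotics}, as $2-n<-n/2$. Split $\Xi=\Xi'+d\tau$ as in (\ref{eqn:split}), with $\Xi'$ compactly supported in case (a) of Remark \ref{rmk:c2}. In the Calabi-Yau case $\hat F\wedge\omega^2=0$, so in both geometries (\ref{eqn:algebra}) gives
\begin{equation}\label{eqn:Bogomolny}
\|\hat F\|^2=\|\hat F\wedge\Theta\|^2-\int\ip{\hat F\wedge\hat F}\wedge d\tau-\int\ip{\hat F\wedge\hat F}\wedge\Xi' .
\end{equation}
Here and in the rest of the proof, norms are in $L^2(M)$. We estimate the three terms in turn.

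\textbf{First term}. We have $\hat F\wedge\Theta=*\nabla\Phi-(*dh_1)v$ and $dh_1\in L^2$. Hence $\|\hat F\wedge\Theta\|\le\norm{\nabla\Phi}+C$.

\textbf{Second term}. We integrate by parts. The cutoffs $\chi_R$ leave no error in the limit, because $\hat F\in L^2$ and $|d\chi_R||\tau|\le C$. Since $d_A\hat F=-2\pi(f_1\wedge\nabla v+df_1\,v)$, the term is bounded by
\[
C\int r|d_A\hat F||\hat F|\le C\big(\norm{\nabla v}\sup r|f_1|+\norm{r\,df_1}\big)\|\hat F\|\le C\|\hat F\| .
\]

\textbf{Third term}. Expand
\[
\ip{\hat F\wedge\hat F}=\ip{F\wedge F}-4\pi\ip{v,\hat F}\wedge f_1-4\pi^2|v|^2f_1\wedge f_1 .
\]
The form $f_1\wedge\Xi'=O(r^{2-n})$ is in $L^2$. The form $f_1\wedge f_1\wedge\Xi'$ is $O(r^{-n-\epsilon})$, hence in $L^1$, because its leading part $\beta_\Sigma\wedge\beta_\Sigma\wedge\Xi'$ is an $n$-form pulled back from $\Sigma$ and so vanishes. Thus
\[
\kappa=\int_M\ip{F\wedge F}\wedge\Xi'
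\]
converges absolutely, and the third term is bounded by $|\kappa|+C\|\hat F\|+C$.

The number $\kappa$ does not depend on $i$. In case (a) it is a fixed multiple of the pairing of $c_2(P_i)$ with $[\Xi']\in H^{n-4}_c(M)$. In case (b), with $a=A_i-A_1$, the form $\ip{F_i\wedge F_i}-\ip{F_1\wedge F_1}$ has the Chern-Simons primitive
\[
\ip{a\wedge(F_i+F_1)}-\tfrac16\ip{a\wedge[a\wedge a]}=o(r^{-3}).
\]
As $\Xi'=O(r^{4-n})$, the boundary term in Stokes' formula tends to zero, and $\kappa_i=\kappa_1$.

Now (\ref{eqn:Bogomolny}) gives $\|\hat F\|^2\le(\norm{\nabla\Phi}+C)^2+C\|\hat F\|+C$, which is the first claim. The bounds (\ref{eqn:curvature}) follow from $|F|\le|\hat F|+Cr^{-2}$ and (\ref{eqn:energy}).
\end{proof}

Together with Lemma \ref{lem:Higgs}, this yields
\begin{equation}\label{eqn:wF}
\int_Kw|F|\le Cm^{-1/16}.
\end{equation}

\subsection{Hessian estimate}

\begin{prop}\label{prop:Hessian}
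We have $\int_K|\nabla^2\Phi|\le Cm^{3/4}$. Consequently $w\to0$ in $W^{2,1}_{loc}(M)$.
\end{prop}

\begin{proof}
Put $\xi=\nabla\Phi$, so that $d_A\xi=[F,\Phi]$ and $d_A^*\xi=0$. By the Weitzenb\"ock formula, Ricci-flatness and (\ref{eqn:YMH}), $\nabla^*\nabla\xi$ is the sum of $[[\xi,\Phi],\Phi]$ and a term bilinear in $F$ and $\xi$ (cf.\ \cite[Lem.~2.8]{FNO}). Since $\ip{[[\xi,\Phi],\Phi],\xi}=-|[\xi,\Phi]|^2\le0$,
\begin{equation}\label{eqn:Bochner}
\ip{\nabla^*\nabla\xi,\xi}\le C|F||\xi|^2 .
\end{equation}
Fix a compactly supported cutoff $\chi\ge0$ equal to one on $K$, and put
\[
t=m^{1/2},\qquad X=\frac{|\nabla\xi|}{t+|\xi|}.
\]
We use the Lipschitz test section $\chi^2\xi/(t+|\xi|)$; such bounded test functions are customary for equations with $L^1$ data \cite{BG}. By Kato's inequality $|d|\xi||\le|\nabla\xi|$,
\[
\begin{split}
\Big\langle\nabla\xi,\nabla\frac{\chi^2\xi}{t+|\xi|}\Big\rangle
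&\ge\chi^2\Big(\frac{|\nabla\xi|^2}{t+|\xi|}-\frac{|\xi||\nabla\xi|^2}{(t+|\xi|)^2}\Big)-2\chi X|d\chi||\xi|\\
&=t\chi^2X^2-2\chi X|d\chi||\xi|\ \ge\ \frac t2\chi^2X^2-\frac2t|d\chi|^2|\xi|^2 .
\end{split}
\]
Integrating, and using (\ref{eqn:Bochner}), (\ref{eqn:energy}) and (\ref{eqn:curvature}),
\[
\frac t2\int\chi^2X^2\le C\int\chi^2|F||\xi|+\frac Ct\int|\xi|^2\le Cm .
\]
Hence
\[
\int_K|\nabla\xi|\le\norm{X}_{L^2(K)}\norm{t+|\xi|}_{L^2(K)}\le Cm^{1/4}m^{1/2}.
\]
Finally $|dw|\le2|\nabla v|$ and $|\nabla^2w|\le2|\nabla^2v|+2|\nabla v|^2$. These tend to zero in $L^1(K)$, as does $w$, because $\norm{\nabla^2v}_{L^1(K)}\le Cm^{-1/4}$ and $\norm{\nabla v}_{L^2}^2\le Cm^{-1}$.
\end{proof}

\begin{rmk}
The component $F^\perp$ of the curvature orthogonal to $\Phi$ satisfies $2|v||F^\perp|=|[F,v]|\le C|\nabla^2v|$. So $|F^\perp|\le C|\nabla^2v|+w|F|$, and $F^\perp\to0$ in $L^1_{loc}$.
\end{rmk}

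\section{Limit of the Chern form}

\subsection{Strong convergence}

From now on $\lambda\in(-3,-2)$ is the rate in Lemma \ref{lem:Hodge}. We set $u=0$ where $\Phi=0$.

\begin{prop}\label{prop:limit}
There are $\sigma\in\cH$, representing integral classes and with $\norm{\sigma}_{L^2}\le Cm^{1/2}$, such that the following holds along a subsequence.
\begin{enumerate}
\item $f+\sigma$ and $\frac1{2\pi}\ip{u,F}+\sigma$ converge in $L^1_{loc}$ to the same form $\tilde F_\infty$, and
\begin{equation}\label{eqn:tail}
\int_{r\le R}|\tilde F_\infty-f_1|\le CR^{n+\lambda}\qquad\text{for }R\ge1 .
\end{equation}
\item The closed current $Q=d\tilde F_\infty$ satisfies $|Q(\alpha)|\le k\sup|\alpha|$ for all test forms $\alpha$. In the weak sense of measures, $df\to Q$ and $\frac1{2\pi m}|\nabla\Phi|^2\dvol\to Q\wedge\Theta$.
\end{enumerate}
\end{prop}

\begin{proof}
\textbf{Item 1}. By (\ref{eqn:Df}), (\ref{eqn:energy}) and (\ref{eqn:curvature}),
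\[
\int_Mr^{4-n}|Df|\le C\norm{\nabla v}_{L^2}\norm{r^{4-n}F}_{L^2}\le C .
\]
By Lemma \ref{lem:asymptotics}, $f-f_1$ lies in the weighted space $L^q_\lambda$ of the Appendix. So Lemma \ref{lem:Hodge} provides $\sigma\in\cH$ with
\begin{equation}\label{eqn:uniform}
\norm{f+\sigma-f_1}_{L^q_\lambda}\le C .
\end{equation}
The integral classes form a lattice of full rank in $\cH$, so we can make $\sigma$ integral at the cost of enlarging $C$. By (\ref{eqn:uniform}) and (\ref{eqn:curvature}), $\norm{\sigma}_{L^1(K)}\le Cm^{1/2}$. For large $K$ the left side is a norm on the finite dimensional space $\cH$, so $\norm{\sigma}_{L^2}\le Cm^{1/2}$.

Both $f+\sigma$ and $D(f+\sigma)=Df$ are bounded in $L^1_{loc}$. A local parametrix of $D$ has order $-1$, and so is compact on $L^1$. Hence a subsequence of $f+\sigma$ converges in $L^1_{loc}$, and (\ref{eqn:tail}) follows from (\ref{eqn:uniform}) by H\"older's inequality. The second sequence has the same limit by (\ref{eqn:wF}), since $|u-v|\le w$.

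\textbf{Item 2}. For every compact $K$,
\[
\limsup\int_K|df|\le\limsup\frac1{2\pi m}\norm{\nabla\Phi}_{L^2}\norm{F}_{L^2(K)}\le k .
\]
As $df=d(f+\sigma)\to Q$ in distributions, the claims follow from this bound and (\ref{eqn:identities}).
\end{proof}

\subsection{Integrality of the flux}

\begin{prop}\label{prop:flux}
Let $S$ be a closed oriented surface, let $\mathcal P\subset\R^N$ be open, and let $\Psi:S\times\mathcal P\to M$ be a smooth submersion. Write $\Psi_y=\Psi(\cdot,y)$. Then
\[
\int_S\Psi_y^*\tilde F_\infty\in\Z\qquad\text{for almost every }y\in\mathcal P .
\]
\end{prop}

\begin{proof}
By Prop.~\ref{prop:Hessian}, (\ref{eqn:energy}) and Prop.~\ref{prop:limit}, the functions
\[
e_i=w+|dw|+|\nabla^2w|+|\nabla v|^2+\Big|\frac1{2\pi}\ip{u,F}+\sigma-\tilde F_\infty\Big|
\]
tend to zero in $L^1_{loc}(M)$. Since $\Psi$ is a submersion, $e_i\circ\Psi\to0$ in $L^1_{loc}(S\times\mathcal P)$. By Fubini, along a further subsequence $\int_Se_i\circ\Psi_y\to0$ for almost every $y$.

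Fix such a $y$. Then $w\circ\Psi_y\to0$ in $W^{2,1}(S)$, and therefore uniformly. Indeed $W^{2,1}\subset C^0$ in dimension two, because $\sup|g|\le\int|\partial_1\partial_2g|$ for $g\in C_c^\infty(\R^2)$. So for large $i$ we have $|v|\ge\frac12$ on $\Psi_y(S)$. The Chern form is then defined near $\Psi_y(S)$, and $|\nabla u|\le2|\nabla v|$ on that set. By (\ref{eqn:Chernform}),
\[
\Big|\int_S\Psi_y^*(F_{U(1)}+\sigma)-\int_S\Psi_y^*\tilde F_\infty\Big|\le C(y)\int_Se_i\circ\Psi_y\longrightarrow0 .
\]
The first integral is an integer, since $F_{U(1)}$ and $\sigma$ have integer periods.
\end{proof}

\subsection{Integrality of the current}

We use the rectifiable slices theorem of White \cite{White}, in the form given by Jerrard \cite{Jerrard}: \emph{a normal $j$-current in $\R^n$ is integer rectifiable if, for every orthogonal projection onto a $j$-plane, almost every slice is a finite sum of Dirac masses with integer weights.}

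\begin{cor}\label{cor:integral}
The current $Q$ is integer rectifiable.
\end{cor}

\begin{proof}
Since $Q$ is closed and has finite mass, its restriction $T$ to a coordinate ball $V\subset\R^n$ of generic radius is normal. Fix an orthogonal splitting $\R^n=\R^3\times\R^{n-3}$, with coordinates $(x,z)$. For almost every $z$, the slice $T_z$ is a finite signed measure on $V_z=\{x:(x,z)\in V\}$. With suitable orientations, it is the distributional exterior derivative of $\tilde F_\infty|_{V_z}$. Testing with radial functions gives, for every $x$ and almost every $t$ with $\overline{B(x,t)}\subset V_z$,
\[
T_z(B(x,t))=\int_{\partial B(x,t)\times\{z\}}\tilde F_\infty .
\]
Apply Prop.~\ref{prop:flux} with $S=S^2$ and $\Psi(\theta;x,z,t)=(x+t\theta,z)$. For almost every $z$, it shows that $T_z$ gives integer measure to almost every ball in $V_z$.

Fix such a $z$. Every open ball in $V_z$ is an increasing union of these good balls, so it also has integer measure. Shrinking balls to a point, we see that the atoms of $T_z$ have integer weights, and hence are finite in number. Removing them leaves a measure without atoms, which still takes integer values on balls. Near any point it has total variation less than one, so it vanishes on all small balls and is zero. The slices theorem now applies to $T$.
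\end{proof}

\section{Abelian monopole and calibrated cycle}

\subsection{Singular abelian monopole}

\begin{lem}\label{lem:abelian}
The functions $h$ converge in $L^1_{loc}$ to
\begin{equation}\label{eqn:potential}
\Phi_\infty=-2\pi\int_MG(\cdot,y)\,d(Q\wedge\Theta)(y),
\end{equation}
and $(F_\infty,\Phi_\infty)$ solves the system in item 2 of Theorem \ref{thm:main}.
\end{lem}

\begin{proof}
The map $y\mapsto G(\cdot,y)\in L^1(K)$ is continuous and vanishes at infinity. It is therefore a uniform limit of finite sums $\sum\varphi_j(y)g_j$, with $\varphi_j\in C_c(M)$ and $g_j\in L^1(K)$. The measures $\frac1{2\pi m}|\nabla\Phi|^2\dvol$ have total mass $k$ and converge weakly to $Q\wedge\Theta$. So (\ref{eqn:Green}) converges in $L^1(K)$ to (\ref{eqn:potential}).

Wedging with a parallel form commutes with the Hodge Laplacian, so $*(\sigma\wedge\Theta)$ is an $L^2$-harmonic 1-form. It vanishes by Bochner's argument, since $M$ is Ricci-flat with infinite volume. Thus $2\pi(f+\sigma)\wedge\Theta=*dh$, and we pass to the limit. In the Calabi-Yau case $\sigma\wedge\omega^2=0$ for the same reason, and $f\wedge\omega^2=0$. The equation $dF_\infty=2\pi Q$ is the definition of $Q$.
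\end{proof}

\subsection{The calibrated cycle}

\begin{prop}\label{prop:calibrated}
Every bounded closed $(n-3)$-form $\alpha$ satisfies
\begin{equation}\label{eqn:class}
Q(\alpha)=\ip{\beta\cup[\alpha]|_\Sigma,[\Sigma]},
\end{equation}
and $Q$ has all the properties in item 3 of Theorem \ref{thm:main}.
\end{prop}

\begin{proof}
The current $T=Q-df_1=d(\tilde F_\infty-f_1)$ is closed and has finite mass. Splitting $\alpha=\alpha'+d\eta$ as in (\ref{eqn:split}), we get
\[
T(\chi_R\alpha)=-\int(\tilde F_\infty-f_1)\wedge d\chi_R\wedge\alpha'-T(d\chi_R\wedge\eta).
\]
The first term is $O(R^{\lambda+2})$ by (\ref{eqn:tail}), as $\alpha'=O(r^{3-n})$. The second is bounded by a constant times the mass of $T$ in $\{r\ge R\}$. Both tend to zero, so $T(\alpha)=0$, and (\ref{eqn:class}) follows from item 2 of Lemma \ref{lem:asymptotics}.

By Cor.~\ref{cor:integral}, $Q$ is oriented by unit simple vectors, so item 2 of Prop.~\ref{prop:limit} says that $\Mass(Q)\le k$. Taking $\alpha=\Theta$ in (\ref{eqn:class}),
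\[
k=Q(\Theta)\le\Mass(Q)\le k .
\]
Hence $Q$ is calibrated by $\Theta$, with mass $k$ and $\norm{Q}=Q\wedge\Theta$.

In particular $Q$ is locally area minimizing. Since $M$ has bounded geometry, the monotonicity of area gives a uniform positive lower bound for the mass of $Q$ in unit balls centred on $\supp Q$. The total mass is finite, so $\supp Q$ is compact. By Almgren's theorem \cite{Almgren,DLS}, an area minimizing integral cycle is smooth off a closed subset of Hausdorff codimension at least two in it.

Finally, every class in $H^{n-3}(M,\R)$ has a bounded representative $\alpha$. The right side of (\ref{eqn:class}) is the pairing of $[\alpha]$ with the image of $\beta$ in $H^3_c(M)$. This identifies $[Q]$.
\end{proof}

\begin{cor}\label{cor:smooth}
Items 4 and 5 of Theorem \ref{thm:main} hold.
\end{cor}

\begin{proof}
\textbf{Item 4}. If $K$ is disjoint from $\supp Q$, then (\ref{eqn:Df}), (\ref{eqn:curvature}) and item 2 of Prop.~\ref{prop:limit} give
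\[
\int_K|Df|\le C\Big(\frac1m\int_K|\nabla\Phi|^2\Big)^{1/2}\longrightarrow0 .
\]
So $D\tilde F_\infty=0$ off $\supp Q$, and $\tilde F_\infty$ is smooth there. By (\ref{eqn:potential}) and the compactness of $\supp Q$, the function $\Phi_\infty$ is harmonic off $\supp Q$ and is $O(r^{2-n})$. Near infinity $D(\tilde F_\infty-f_1)=O(r^{-n-1})$, so (\ref{eqn:tail}) and (H1) in the Appendix give $\tilde F_\infty-f_1=O(r^\lambda)$. It remains to recall that $f_1=\beta_\Sigma+O(r^{-2-\epsilon})$.

\textbf{Item 5}. Represent a class in $H_2(M\setminus\supp Q,\Z)$ by a smooth map $g$ from a closed oriented surface $S$. Choose vector fields $X_1,\dots,X_N$ spanning $TM$ along $g(S)$. For $y$ in a small ball, $\Psi(s,y)=\exp_{g(s)}(\sum y_jX_j)$ is a submersion into $M\setminus\supp Q$. There $\tilde F_\infty$ is smooth and closed, so $\int_S\Psi_y^*\tilde F_\infty$ does not depend on $y$. It is an integer by Prop.~\ref{prop:flux}. A closed 2-form with periods in $2\pi\Z$ is the curvature of a $U(1)$-connection, and we apply this to $F_\infty$.
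\end{proof}

This completes the proof of Theorem \ref{thm:main}.

\section{Energy density}\label{sect:energy}

\begin{proof}[Proof of Theorem \ref{thm:energy}]
\textbf{Item 1}. We already know that $\frac1{2\pi m}|\nabla\Phi|^2\dvol\to\norm{Q}$. Let $\mu$ be any subsequential weak limit of $\frac1{2\pi m}|F|^2\dvol$. By (\ref{eqn:curvature}), $\mu(M)\le k=\norm{Q}(M)$. On the other hand $|df|\le\frac1{4\pi m}(|\nabla\Phi|^2+|F|^2)$, so that $\norm{Q}\le\frac12(\norm{Q}+\mu)$. Hence $\mu=\norm{Q}$.

\textbf{Item 2}. Let $\alpha$ be the unit volume form of the orthogonal complement of the fibres in $\mathcal U$, oriented to agree with $Q$ along $Q_{sm}$. Orient the fibres so that $*_31\wedge\alpha=\dvol$. If $e$ denotes the integrand in the statement, completing the square gives
\[
\frac e{2\pi m}\dvol=\frac{|F|^2+|\nabla\Phi|^2}{2\pi m}\dvol-2\,df\wedge\alpha .
\]
On $\mathcal U$ the right side converges weakly to $2\norm{Q}-2Q\wedge\alpha=0$. So $m^{-1}\int\varphi e\to0$ for every $\varphi\in C_c(\mathcal U)$ with $0\le\varphi\le1$. Since $e\le2(|F|^2+|\nabla\Phi|^2)$, item 1 also gives
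\[
\limsup\frac1{2\pi m}\int_{\mathcal U}(1-\varphi)e\le4\int_M(1-\varphi)\,d\norm{Q}.
\]
The right side can be made arbitrarily small, because $\norm{Q}$ is carried by $Q_{sm}\subset\mathcal U$.
\end{proof}

\section*{Appendix: Hodge theory on AC manifolds}
\setcounter{thm}{0}
\renewcommand{\thethm}{A.\arabic{thm}}

Here $D=d+d^*$ acts on forms of all degrees, and
\[
\norm{a}_{L^s_\lambda}=\|r^{-\lambda-n/s}a\|_{L^s},\qquad \norm{a}_{W^{1,s}_\lambda}=\norm{a}_{L^s_\lambda}+\norm{\nabla a}_{L^s_{\lambda-1}} .
\]
The $L^2$ pairing makes $L^q_\lambda$ and $L^p_{-n-\lambda}$ dual to each other. We quote the following standard facts from \cite{LM,Lockhart}; see also \cite[Appendices A, B]{FHN}, and \cite[Thm.~1A]{HHM} for (H4).

\begin{enumerate}
\item[(H1)] If $|a|$ has average $O(R^\lambda)$ on $\{R\le r\le2R\}$, and $Da=O(r^{\lambda-1})$, then $a=O(r^\lambda)$. This is the interior elliptic estimate, rescaled.

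\item[(H2)] Compactly supported smooth forms are dense in $W^{1,p}_\lambda$, and $|a|\le Cr^\lambda\norm{a}_{W^{1,p}_\lambda}$ since $p>n$. For $\lambda$ outside a discrete subset of $\R$, the operator $D:W^{1,p}_\lambda\to L^p_{\lambda-1}$ is Fredholm.

\item[(H3)] Suppose $a=O(r^{\lambda+\delta})$ for every $\delta>0$, and $Da=O(r^{\lambda-1-\delta})$ for some $\delta>0$. Then $a=a_0+O(r^{\lambda-\epsilon})$ for some $\epsilon>0$, where $a_0$ is homogeneous of order $\lambda$, possibly zero, and solves $Da_0=0$ on the cone. (No logarithms occur, since $D$ separates variables on the cone through a self-adjoint operator on $\Sigma$.)

\item[(H4)] The forms in $\cH$ are closed and coclosed. Since $2<n/2$, orthogonal projection of compactly supported closed 2-forms induces an isomorphism $H^2_c(M,\R)\simeq\cH$, which preserves periods.
\end{enumerate}

\begin{lem}\label{lem:decay}
Let $a$ be a smooth 2-form with $a=O(r^{-2})$ and $Da=O(r^{1-n})$. Then $a=\alpha+O(r^{-2-\epsilon})$ for some $\epsilon>0$ and some harmonic 2-form $\alpha$ on $\Sigma$. If $\alpha=0$, then $a=O(r^\lambda)$ for every $\lambda>2-n$.
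\end{lem}

\begin{proof}
A homogeneous 2-form $a_0=r^{\lambda+2}(\frac{dr}r\wedge\gamma+\alpha)$ on the cone is closed and coclosed exactly when, on $\Sigma$,
\[
d\gamma=(\lambda+2)\alpha,\qquad d^*\alpha=(\lambda+n-2)\gamma,\qquad d\alpha=0,\qquad d^*\gamma=0 .
\]
Integration by parts then gives $(\lambda+2)\norm{\alpha}_{L^2}^2=(\lambda+n-2)\norm{\gamma}_{L^2}^2$. If $\lambda=-2$, then $\gamma=0$ and $\alpha$ is harmonic, and (H3) gives the first claim. If $2-n<\lambda<-2$, then $a_0=0$. So by (H3), the infimum of the rates $\lambda$ with $a=O(r^\lambda)$ cannot lie in $(2-n,-2)$, which gives the second claim.
\end{proof}

\begin{lem}\label{lem:Hodge}
There is $\lambda\in(-3,-2)$ such that $\cH\subset L^q_\lambda$, and every smooth 2-form $a\in L^q_\lambda$ satisfies
\[
\min_{\sigma\in\cH}\norm{a+\sigma}_{L^q_\lambda}\le C\int_Mr^{4-n}|Da| .
\]
\end{lem}

\begin{proof}
Denote the integral on the right by $I$; we may assume it is finite. Choose $\lambda\in(-3,-2)$ so that $D:W^{1,p}_{1-n-\lambda}\to L^p_{-n-\lambda}$ is Fredholm. Its range is then the annihilator of the finite dimensional space $\mathcal N=\{\zeta\in L^q_\lambda:D\zeta=0\}$.

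By (H2), every $g$ of norm one in the range can be written as $D\gamma$ with $|\gamma|\le Cr^{1-n-\lambda}\le Cr^{4-n}$. By density we may integrate by parts, and
\[
\int\ip{a,g}=\int\ip{Da,\gamma}\le CI .
\]
By the Hahn-Banach theorem, there is $\zeta\in\mathcal N$ with $\norm{a-\zeta}_{L^q_\lambda}\le CI$.

The 2-forms in $\mathcal N$ are exactly the elements of $\cH$. Indeed, elements of $\cH$ are $O(r^{-n/2})$ by (H1), and $-n/2<\lambda$. Conversely, a 2-form in $\mathcal N$ is $O(r^\lambda)$ by (H1), and then lies in $L^2$ by Lemma \ref{lem:decay}. So the linear map on $\mathcal N$ which discards the component of degree two has kernel $\cH$. Since $a$ is a 2-form, this map sends $\zeta$ to a form of norm at most $CI$. As $\mathcal N$ is finite dimensional, $\zeta$ lies within distance $CI$ of $\cH$, and so does $a$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Almgren} Almgren, F.~J., Jr. Almgren's big regularity paper. World Scientific, 2000.

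\bibitem{BG} Boccardo, L.; Gallou\"et, T. Non-linear elliptic and parabolic equations involving measure data. J. Funct. Anal. 87 (1989), 149--169.

\bibitem{DLS} De Lellis, C.; Spadaro, E. Regularity of area minimizing currents III: blow-up. Ann. of Math. (2) 183 (2016), 577--617.

\bibitem{DS} Donaldson, S.; Segal, E. Gauge theory in higher dimensions, II. Surv. Differ. Geom. 16, Int. Press, 2011, 1--41.

\bibitem{FNO} Fadel, D.; Nagy, \'A.; Oliveira, G. The asymptotic geometry of $G_2$-monopoles. Mem. Amer. Math. Soc. 303 (2024), no. 1521.

\bibitem{FO} Fadel, D.; Oliveira, G. Large mass limits of $G_2$ and Calabi-Yau monopoles: calibrated concentration, Higgs zeros, and abelianization. arXiv:2608.05128.

\bibitem{FHN} Foscolo, L.; Haskins, M.; Nordstr\"om, J. Complete noncompact $G_2$-manifolds from asymptotically conical Calabi-Yau 3-folds. Duke Math. J. 170 (2021), 3323--3416.

\bibitem{HL} Harvey, R.; Lawson, H.~B., Jr. Calibrated geometries. Acta Math. 148 (1982), 47--157.

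\bibitem{HHM} Hausel, T.; Hunsicker, E.; Mazzeo, R. Hodge cohomology of gravitational instantons. Duke Math. J. 122 (2004), 485--548.

\bibitem{Jerrard} Jerrard, R.~L. A new proof of the rectifiable slices theorem. Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) 1 (2002), 905--924.

\bibitem{LiYau} Li, P.; Yau, S.-T. On the parabolic kernel of the Schr\"odinger operator. Acta Math. 156 (1986), 153--201.

\bibitem{Li} Li, Y. The large mass limit of $G_2$ and Calabi-Yau monopoles. arXiv:2503.12075.

\bibitem{Li2} Li, Y. Large mass $G_2$ and Calabi-Yau monopoles near a smooth calibrated submanifold. arXiv:2612.13910.

\bibitem{Lockhart} Lockhart, R. Fredholm, Hodge and Liouville theorems on noncompact manifolds. Trans. Amer. Math. Soc. 301 (1987), 1--35.

\bibitem{LM} Lockhart, R.; McOwen, R. Elliptic differential operators on noncompact manifolds. Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) 12 (1985), 409--447.

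\bibitem{PPS} Parise, D.; Pigati, A.; Stern, D. Nonabelian Yang-Mills-Higgs and Plateau's problem in codimension three. arXiv:2502.07756.

\bibitem{White88} White, B. Homotopy classes in Sobolev spaces and the existence of energy minimizing maps. Acta Math. 160 (1988), 1--17.

\bibitem{White} White, B. Rectifiability of flat chains. Ann. of Math. (2) 150 (1999), 165--184.

\end{thebibliography}

\end{document}
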